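\documentclass[12pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,bbm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\def\dist{{\rm dist}}
\def\diam{{\rm diam\,}}
\def\E{\mathbb{E}}
\def\F{\mathcal{F}}
\def\G{\mathcal{G}}
\def\one{\mathbbm{1}}

\begin{document}

\title[The $T1$ theorem on arbitrary metric measure spaces]{The $T1$ theorem for boundedness and compactness on arbitrary metric measure spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the $L^2$ boundedness of singular integrals by testing on the function $1$, on every separable metric space with a $\sigma$-finite measure. No doubling or growth condition is imposed, the kernel satisfies only integral size and Dini estimates, and the constant is absolute. A compactness criterion follows in the same generality. The proof replaces dyadic cubes by martingales built from the functions being paired. Examples show that testing on balls is insufficient in this setting and that $L^2$ bounds do not imply $L^p$ bounds.
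\end{abstract}

\maketitle

\section{Introduction}
\label{Introduction}

Let $(X,d)$ be a separable metric space with a $\sigma$-finite Borel measure $\mu$. A singular integral on $X$ is described by its truncations
$$
T_{r,R}f(x):=\int_{r<d(x,y)\leq R}K(x,y)f(y)\,d\mu(y),\qquad 0<r<R<\infty,
$$
where $K$ is a Borel function defined off the diagonal. We call $K$ a \emph{Calder\'on-Zygmund kernel with constant $H$} if there is a nondecreasing $\omega\geq 0$ with $\int_0^1\omega(t)\frac{dt}{t}\leq H$ such that $K(x,y)$ and its transpose $K(y,x)$ both satisfy
\begin{equation}\label{size}
\int_{r<d(x,y)\leq 2r}|K(x,y)|\,d\mu(y)\leq H
\end{equation}
for all $x\in X$ and $r>0$, and
\begin{equation}\label{smooth}
\int_{r<d(x,y)\leq 2r}|K(x,y)-K(x',y)|\,d\mu(y)\leq \omega\Big(\frac{d(x,x')}{r}\Big)
\end{equation}
whenever $d(x,x')\leq r/2$. The operators with the transposed kernel are denoted by $T^*_{r,R}$. The usual pointwise estimates imply these conditions. Integral conditions of this kind are also the ones used by Hebisch and Steger on groups of exponential growth \cite{HS2003}. Each $T_{r,R}$ is bounded on $L^2(\mu)$ by Schur's test, and the basic problem is to decide when the bound is uniform.

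For Lebesgue measure and standard kernels, the answer is the $T1$ theorem of David and Journ\'e \cite{DJ1984}. It was extended to measures on $\mathbb{R}^n$ with $\mu(B(x,r))\leq r^s$ by Nazarov, Treil, and Volberg and by Tolsa, see \cite{NTV2003,T2001}. Grau de la Herr\'an and Hyt\"onen reduced the smoothness required for such measures to a logarithmic Dini condition \cite{GH2018}, and Li recently reached the plain Dini condition in the classical setting \cite{L2026}.

Nazarov, Treil, and Volberg suggested in \cite[p.~153]{NTV2003} that the theory could be developed on an abstract metric space with a measure. Hyt\"onen and Martikainen \cite{HM2012} proved the $Tb$ theorem in that setting under two hypotheses. The space must be \emph{geometrically doubling}, meaning that each ball is covered by a bounded number of balls of half the radius. The measure must be \emph{upper doubling}, meaning that $\mu(B(x,r))$ has a doubling majorant, whose reciprocal then bounds the kernel pointwise. Without geometric doubling, but still under a growth condition, there are the weak type estimates of \cite{NTV1998}, which assume $L^2$ boundedness, and a theorem of Bramanti \cite{B2010} for bounded spaces, which essentially assumes $T1,T^*1\in L^\infty$.

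Compactness has been studied under similar restrictions. Villarroya \cite{V2015} proved a $T1$ theorem for compactness, see also \cite{MS2023}. Stockdale, Villarroya, and Wick \cite{SVW2022} carried this theory to weighted spaces. Their results on Haar multipliers allow any Radon measure, while their results on singular integrals are for Lebesgue measure.

The purpose of this paper is to show that the $T1$ theorem, like the martingale inequalities, requires no geometric hypothesis. For $E\subseteq X$, write $E^R:=\{x:\dist(x,E)\leq R\}$.

\begin{thm}
\label{Main}
Let $K$ be a Calder\'on-Zygmund kernel with constant $H$. Let $A\in[0,\infty]$ be the least constant such that
\begin{equation}\label{testing}
\int_E\big(|T_{r,R}1|^2+|T_{r,R}^*1|^2\big)\,d\mu\leq A^2\mu(E^R)
\end{equation}
for all Borel sets $E$ and all $0<r<R$. Then
$$
\frac{A}{\sqrt2}\leq \sup_{0<r<R}\|T_{r,R}\|_{L^2(\mu)\rightarrow L^2(\mu)}\leq C(A+H),
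$$
where $C$ is an absolute constant.
\end{thm}

\noindent Condition \eqref{testing} involves only the integrals of $K$ over annuli. In particular, the truncations are uniformly bounded whenever these integrals are bounded in both variables. Thus the convolution criterion of Benedek, Calder\'on, and Panzone \cite{BCP1962} holds for our kernels on every $(X,d,\mu)$.

Following \cite{V2015}, we call $K$ a \emph{compact kernel} if, in addition, the integrals in \eqref{size} for $K$ and its transpose vanish at infinity. This means that for each $\eta>0$ they are at most $\eta$ for all $(x,r)$ outside a compact subset of $X\times(0,\infty)$.

\begin{thm}
\label{Compact}
Let $\mu$ be finite on compact sets and let $K$ be a compact Calder\'on-Zygmund kernel. Let $A(\delta)$ be the least constant in \eqref{testing} when only pairs with $R\leq\delta$ or $r\geq 1/\delta$ are allowed. Then $T_{r,R}$ converges in operator norm on $L^2(\mu)$ as $r\rightarrow0$ and $R\rightarrow\infty$ if and only if $A(\delta)\rightarrow 0$ as $\delta\rightarrow0$. In that case the limit is compact.
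\end{thm}

The traditional form of the testing condition is
\begin{equation}\label{balls}
\int_B\big(|T_{r,\infty}\one_B|^2+|T_{r,\infty}^*\one_B|^2\big)\,d\mu\leq A_0^2\mu(B)
\end{equation}
for all closed balls $B$ and all $r>0$. Either geometric doubling or polynomial growth, taken alone, lets us return to it.

\begin{cor}
\label{BallCor}
Let $K$ be a Calder\'on-Zygmund kernel with constant $H$ that satisfies \eqref{balls}. Then $\sup_{r<R}\|T_{r,R}\|_{L^2(\mu)\rightarrow L^2(\mu)}\leq C(A_0+H)$ in each of the following cases.
\begin{enumerate}
\item[(a)] $X$ is geometrically doubling and $\mu$ is arbitrary. Here $C$ depends only on the doubling constant of $X$.
\item[(b)] $X$ is arbitrary, $\mu(B(x,r))\leq r^s$, and $|K(x,y)|\leq Hd(x,y)^{-s}$. Here $C$ depends only on $s$.
\end{enumerate}
\end{cor}

The general case differs from the classical ones in two ways.

\begin{thm}
\label{Examples}
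There is an absolute constant $C$ with the following properties.
\begin{enumerate}
\item[(a)] Among spaces and kernels with $H+A_0\leq C$, the $L^2(\mu)$ norms of the truncations can be arbitrarily large.
\item[(b)] Let $2<p<\infty$. Among spaces and kernels with $H+\sup_{r<R}\|T_{r,R}\|_{L^2(\mu)\rightarrow L^2(\mu)}\leq C$, the $L^p(\mu)$ norms of the truncations can be arbitrarily large.
\end{enumerate}
\end{thm}

\noindent By (a), condition \eqref{testing} cannot be replaced by \eqref{balls}. By (b) and interpolation, Theorem \ref{Main} holds in a setting where there is no weak type $(1,1)$ estimate with an absolute constant. We do not know whether \eqref{smooth} can be weakened to H\"ormander's condition in this generality.

In place of a dyadic system fixed in advance, we attach a Markov chain to each function. At each scale the chain averages the function over the nearby pairs of points where it differs most. The martingale differences then dominate the oscillation of the function between \emph{all} nearby points. This gives Lipschitz approximations whose slopes are bounded by infima of $L^2$ functions over balls, and such infima are exactly what \eqref{testing} controls.

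The martingales and their approximations are constructed in Section \ref{Martingales}. In Section \ref{CZOs} we prove the boundedness result (Theorem \ref{Main}), the compactness result (Theorem \ref{Compact}), and Corollary \ref{BallCor}, and then we give the examples (Theorem \ref{Examples}).

\section{Adapted martingales}
\label{Martingales}

\subsection{Definitions and notation}

Implied constants are absolute unless we say otherwise. We write $\|\cdot\|_p$ for $L^p$ norms and $\langle f,g\rangle:=\int fg\,d\mu$. In this section $X$ is countable, $0<\mu(x)<\infty$ for each point $x$, and functions are real valued. Put $r_m:=2^{-m}$ and, for a function $a\geq0$,
$$
[a]_m(x):=\inf\{a(z):d(x,z)\leq 8r_m\}.
$$

A \emph{step of range $r$} is a stochastic matrix $P$ on $X$ such that $\mu(x)P(x,y)=\mu(y)P(y,x)$ and $P(x,y)=0$ for $d(x,y)>r$. It acts as a contraction on every $L^p(\mu)$. Fix $N\geq1$. A \emph{chain} is a sequence of steps $P_m$ of range $r_m$, for $-5\leq m\leq N$. It defines the measure
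$$
\mathbb{P}(x_{-6},\ldots,x_N):=\mu(x_{-6})\prod_{m=-5}^NP_m(x_{m-1},x_m)
$$
on paths. We discard null paths, write $\E$ for the integral against $\mathbb{P}$, and denote the coordinates by $Z_m$. Each $Z_m$ has distribution $\mu$, and
\begin{equation}\label{displacement}
d(Z_m,Z_N)\leq r_m.
\end{equation}

Let $\F_m$ be the $\sigma$-algebra generated by $Z_{-6},\ldots,Z_m$. Its atoms have finite measure, so the usual martingale inequalities apply. We use Doob's inequality $\|\max_m|Y_m|\|_2\leq2\|Y_N\|_2$ and, for martingales starting at zero, Davis's inequality \cite{D1970}
$$
\E|Y_N|\lesssim\E\Big(\sum_m|Y_m-Y_{m-1}|^2\Big)^{\frac12}.
$$
For a bounded function $f$ on $X$, set $f_N:=f$ and $f_{m-1}:=P_mf_m$. Its martingale and martingale differences are
$$
M_m:=f_m(Z_m)=\E[f(Z_N)\,|\,\F_m]\qquad\text{and}\qquad\Delta_m:=M_m-M_{m-1}.
$$
For a function $\xi$ on paths, define $\overline{\xi}$ on $X$ by $\overline\xi(Z_N)=\E[\xi\,|\,Z_N]$. The map $\xi\mapsto\overline\xi$ is positive and contracts every $L^p$ norm, and $\langle u,\overline\xi\rangle=\E[u(Z_N)\xi]$.

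Representing Markov operators by martingales in this way goes back to Rota \cite{R1962}. Martingales of a different kind, coming from random partitions, were used on general metric measure spaces by Naor and Tao \cite{NT2010}.

\subsection{Technical results}

In the spirit of Haj\l asz \cite{H1996}, we call $D\geq0$ a \emph{gradient of $u$ at range $r$} if
$$
|u(x)-u(y)|\leq D(x)+D(y)\quad\text{whenever } d(x,y)\leq r.
$$
The first lemma is a weighted form of the familiar fact that the endpoints of a maximal matching meet every edge of a graph.

\begin{lemma}
\label{Matching}
If $u\in L^1\cap L^\infty$ and $r>0$, then there are a step $P$ of range $r$ and a gradient $D\in L^1\cap L^\infty$ of $u$ at range $r$ such that
$$
\|D\|_2^2\leq16\sum_{z,x}\mu(z)P(z,x)|u(x)-Pu(z)|^2.
$$
\end{lemma}

\begin{proof}
For $n\in\mathbb{Z}$, let $\mathcal{P}_n$ be the set of pairs $\{x,y\}$ with $d(x,y)\leq r$ and $2^{-n}<|u(x)-u(y)|\leq2^{1-n}$. It is empty for all sufficiently negative $n$. Give each point $x$ the capacity $\mu(x)$. Go through the sets $\mathcal{P}_n$ in increasing order of $n$, and through each $\mathcal{P}_n$ in some enumeration. On reaching $\{x,y\}$, let $\pi(x,y)=\pi(y,x)$ be the smaller of the two remaining capacities, and subtract it from both. Set $\pi=0$ on all other pairs. Then $\sum_y\pi(x,y)\leq\mu(x)$.

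Put $D(x):=2^{1-n}$ if $n$ is the first stage at whose end $x$ has no capacity left, and $D(x):=0$ if there is no such stage. Once a pair in $\mathcal{P}_n$ has been treated, one of its points has no capacity left. Hence $D$ is a bounded gradient of $u$ at range $r$. If $D(x)=2^{1-n}$, then all of $\mu(x)$ was spent on pairs with $|u(x)-u(y)|>D(x)/2$. Therefore
\begin{equation}\label{Dbound}
\mu(x)D(x)^p\leq2^p\sum_y\pi(x,y)|u(x)-u(y)|^p,\qquad p=1,2.
\end{equation}
The case $p=1$ gives $\|D\|_1\leq4\|u\|_1$.

Define $P(x,y):=\pi(x,y)/(2\mu(x))$ for $y\neq x$, and choose $P(x,x)\geq\frac12$ so that each row sums to one. For every $z$,
\begin{align*}
\sum_xP(z,x)|u(x)-Pu(z)|^2&=\frac12\sum_{x,y}P(z,x)P(z,y)|u(x)-u(y)|^2\\
&\geq\frac{1}{4\mu(z)}\sum_y\pi(z,y)|u(z)-u(y)|^2.
\end{align*}
Now use \eqref{Dbound} with $p=2$.
\end{proof}

The second lemma removes the exceptional values of a function. It uses an envelope of the type introduced by McShane \cite{M1934}. What matters is that the point $z$ may be chosen freely.

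\begin{lemma}
\label{Smoothing}
If $D$ is a gradient of $u$ at range $R$, then there is a function $\varphi$ such that
$$
|\varphi(x)-u(z)|\leq D(z)\qquad\text{and}\qquad|\varphi(x)-\varphi(x')|\leq\frac{8d(x,x')}{R}D(z)
$$
whenever $d(x,z)\leq R/4$ and $d(x,x')\leq R/8$.
\end{lemma}

\begin{proof}
Let $v_t(x):=\inf\{u(y)+D(y):d(x,y)\leq t\}$, which is nonincreasing in $t$. Suppose $R/4\leq t\leq3R/4$. Then $z$ is admissible in this infimum, and every admissible $y$ has $d(y,z)\leq R$. Thus
\begin{equation}\label{envelope}
u(z)-D(z)\leq v_t(x)\leq u(z)+D(z).
\end{equation}
Define
$$
\varphi(x):=\frac4R\int_{3R/8}^{5R/8}v_t(x)\,dt.
$$
The first estimate follows from \eqref{envelope}. With $\delta:=d(x,x')$, we have $v_{t+\delta}(x)\leq v_t(x')\leq v_{t-\delta}(x)$. By \eqref{envelope}, translating the interval of integration by $\pm\delta$ changes the integral of $v_t(x)$ by at most $2\delta D(z)$. This proves the second estimate.
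\end{proof}

\subsection{A Littlewood-Paley decomposition}

We now combine the two lemmas at every scale.

\begin{thm}
\label{LP}
Let $f\in L^1\cap L^\infty$. There exist a chain, a function $W\geq0$, and, for $0\leq m\leq N$, functions $\varphi_m\in L^1\cap L^\infty$ and $a_m\geq0$ and numbers $\alpha_m$ such that
$$
\|W\|_2^2+\sum_{m=0}^N\alpha_m^2\lesssim\|f\|_2^2
$$
and
\begin{enumerate}
\item $|\varphi_m(x)-\varphi_m(x')|\leq r_m^{-1}d(x,x')[a_m]_m(x)$ whenever $d(x,x')\leq4r_m$,
\item $|\varphi_m|\leq[W]_m$, and $|\varphi_m-\varphi_{m-1}|\leq[a_m]_m$ for $m\geq1$,
\item $\|a_m\|_2+\|\Delta_m\|_2+\|\varphi_m-\overline{M_m}\|_2\leq\alpha_m$, and
\item $\big\|\max_{j\leq m\leq q}|\varphi_m-\varphi_j|\big\|_2^2\lesssim\sum_{m=j}^q\alpha_m^2$ for $0\leq j\leq q\leq N$.
\end{enumerate}
\end{thm}

\begin{proof}
Start with $f_N=f$. For $m=N,N-1,\ldots,-5$, apply Lemma \ref{Matching} to $f_m$ at range $r_m$ to obtain $P_m$ and $D_m$, and set $f_{m-1}=P_mf_m$. This defines the chain, and
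$$
\|D_m\|_2\leq4\|\Delta_m\|_2,\qquad\sum_m\|\Delta_m\|_2^2\leq\|f\|_2^2.
$$
The gradient inequality gives $|f_m-f_{m-1}|\leq D_m+P_mD_m$. By \eqref{displacement}, it also gives $|f_m(Z_N)-M_m|\leq D_m(Z_N)+D_m(Z_m)$. Hence
\begin{equation}\label{close}
\|f_m-f_{m-1}\|_2+\|f_m-\overline{M_m}\|_2\leq4\|D_m\|_2.
\end{equation}

Let $\varphi_m$ be given by Lemma \ref{Smoothing} for $f_{m-5}$ and $D_{m-5}$, with $R=r_{m-5}=32r_m$. It belongs to $L^1\cap L^\infty$ because $|\varphi_m-f_{m-5}|\leq D_{m-5}$. With the conventions $D_{-6}=0$ and $\Delta_{-6}=0$, put
$$
a_m:=D_{m-5}+D_{m-6}+|f_{m-5}-f_{m-6}|,\qquad W:=\max_{-5\leq m\leq N}(|f_m|+D_m).
$$
Properties (1) and (2) follow from Lemma \ref{Smoothing}. By \eqref{close} and
$$
\|\varphi_m-\overline{M_m}\|_2\leq\|D_{m-5}\|_2+\|f_{m-5}-\overline{M_{m-5}}\|_2+\|M_m-M_{m-5}\|_2,
$$
property (3) holds with $\alpha_m:=C\sum_{i=m-6}^m\|\Delta_i\|_2$. Finally,
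\begin{align*}
W&\leq\overline{\max_m|M_m|}+\Big(\sum_m|f_m-\overline{M_m}|^2\Big)^{\frac12}+\Big(\sum_mD_m^2\Big)^{\frac12},\\
\max_{j\leq m\leq q}|\varphi_m-\varphi_j|&\leq\overline{\max_{j\leq m\leq q}|M_m-M_j|}+2\Big(\sum_{m=j}^q|\varphi_m-\overline{M_m}|^2\Big)^{\frac12}.
\end{align*}
Doob's inequality now gives the bound for $W$ and property (4).
\end{proof}

\section{Calder\'on-Zygmund operators}
\label{CZOs}

\subsection{Notation and definitions}

Let $T_1,\ldots,T_N$ be integral operators on $(X,d,\mu)$ with Borel kernels $K_j$. Write
$$
S_m:=\sum_{j=m}^NT_j,\qquad b_j:=T_j1,\qquad\beta_m:=S_m1.
$$
We call the family \emph{admissible with constant $H$} if there is a nonincreasing sequence $\{\omega_k\}_{k\geq0}$ with $\sum_k\omega_k\leq H$ such that the $K_j$, and also their transposes, satisfy
\begin{enumerate}
\item[(i)] $K_j(x,y)=0$ for $d(x,y)>r_j/2$, and $\int|K_j(x,y)|\,d\mu(y)\leq H$,
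\item[(ii)] $\int|K_j(x,y)-K_j(x',y)|\,d\mu(y)\leq\omega_k$ whenever $d(x,x')\leq r_{j+k}$, and
\item[(iii)] $\int_E|\beta_m|^2\,d\mu\leq H^2\mu(E^{r_m/2})$ for all Borel sets $E$ and $1\leq m\leq N$.
\end{enumerate}
Both main theorems will follow from the next statement.

\begin{thm}
\label{Model}
If $T_1,\ldots,T_N$ is admissible with constant $H$, then $\|S_1\|_{L^2(\mu)\rightarrow L^2(\mu)}\lesssim H$.
\end{thm}

We begin with some reductions. Taking real and imaginary parts, we may assume that kernels and functions are real. Replacing $\omega_k$ by $\omega_k+2^{-k}H$ and dividing the kernels by $3H$, we may assume that $H=1$ and $\omega_k>0$. It suffices to bound $\langle S_1f,g\rangle$ for integrable simple functions with $\|f\|_2=\|g\|_2=1$.

Partition $X$ into countably many Borel cells of finite measure and diameter at most $r_N/8$, on each of which $f$ and $g$ are constant. Discard the null cells. Regard the others as points with their measures as masses, and define the distance between distinct cells $Q,Q'$ as $\sup\{d(x,y):x\in Q,\,y\in Q'\}$. This is a metric. Replace $K_j$ by its averages over the sets $Q\times Q'$, which does not change $\langle S_1f,g\rangle$.

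Averaging preserves the integral bounds in (i) and (ii), and the new $K_j$ vanishes at distances greater than $r_j$. The new $\beta_m$ is the average of the old one over each cell. A cell that meets the old $r_m/2$-neighborhood of a union $E$ of cells lies in the new $r_m$-neighborhood of $E$. By Jensen's inequality, (iii) therefore holds with $E^{r_m}$ on the right.

Until Theorem \ref{Model} is proved, we thus work in the setting of Section \ref{Martingales}. We assume (i)--(iii) with $H=1$ and with $r_j$ and $r_m$ in place of $r_j/2$ and $r_m/2$.

Apply Theorem \ref{LP} to $f$ and to $g$. This produces two different chains. We keep the notation $\varphi_m$, $a_m$, $W$ for $f$, and write $\psi_m$ for the approximations of $g$. Let $\alpha_m$ now be the sum of the two numerical sequences, extended by zero for $m>N$, so that $\sum_m\alpha_m^2\lesssim1$.

\subsection{Technical results}

The first lemma takes the place of the weak boundedness property.

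\begin{lemma}
\label{Local}
For $1\leq m\leq N$ and every $a\geq0$, we have $\|\beta_m[a]_m\|_2\leq\|a\|_2$. Moreover, $|S_m\varphi_m-\beta_m\varphi_m|\leq2a_m$,
$$
\|S_m(\varphi_m-\varphi_{m-1})\|_2\lesssim\alpha_m+\alpha_{m-1},\qquad\text{and}\qquad\|S_1\varphi_0\|_2+\|S_1\varphi_1\|_2\lesssim1.
$$
\end{lemma}

\begin{proof}
If $E=\{[a]_m>\lambda\}$, then $E^{r_m}\subseteq\{a>\lambda\}$. Hence $\int_E\beta_m^2\,d\mu\leq\mu(\{a>\lambda\})$ by (iii). Integrating against $2\lambda\,d\lambda$ proves the first claim.

Suppose that $|u(x)-u(y)|\leq r_m^{-1}d(x,y)a(x)$ for $d(x,y)\leq r_m$. Then (i) gives
$$
|S_mu-\beta_mu|\leq\sum_{j\geq m}\frac{r_j}{r_m}a\leq2a.
$$
By Theorem \ref{LP}(1), this applies to $\varphi_m$ with $a=a_m$ and to $\varphi_{m-1}$ with $a=a_{m-1}$. The remaining claims follow from the first one, because $|\varphi_m-\varphi_{m-1}|\leq[a_m]_m$ and $|\varphi_0|,|\varphi_1|\leq[W]_1$.
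\end{proof}

Next we treat the terms in which both functions oscillate at a finer scale than the kernel.

\begin{lemma}
\label{HighHigh}
We have $\sum_{j=1}^N|\langle T_j(f-\varphi_j),g-\psi_j\rangle|\lesssim1$.
\end{lemma}

\begin{proof}
For $n\geq0$, let $k_n:=\min\{k\geq0:\omega_k\leq2^{-n}\}$. Then $k_0=0$, $k_n\rightarrow\infty$, and
\begin{equation}\label{kn}
\sum_{n\geq0}2^{-n}k_n=\sum_{k\geq0}\ \sum_{n:\,2^{-n}<\omega_k}2^{-n}\leq2\sum_{k\geq 0}\omega_k\leq2.
\end{equation}
Fix $j$ and work with the chain of $f$. Let $\G_n:=\F_{\min(j+k_n,N)}$, and write $\zeta_n:=\E[\zeta\,|\,\G_n]$ for any function $\zeta$ on paths. We first claim that, for integrable $\zeta$,
\begin{equation}\label{L1}
\|T_j\overline\zeta\|_1\lesssim\sum_{n\geq0}2^{-n}\|\zeta_n\|_1.
\end{equation}
Indeed, let $|h|\leq1$ and $z:=T_j^*h(Z_N)$. Then $|z|\leq1$ by (i), and $|z-z_n|\leq2^{1-n}$ by (ii) and \eqref{displacement}. The claim follows from
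$$
\langle T_j\overline\zeta,h\rangle=\E[z\zeta]=\E[z_0\zeta_0]+\sum_{n\geq1}\E[(z_n-z_{n-1})\zeta_n].
$$

Now set $\xi:=M_N-M_j+(\overline{M_j}-\varphi_j)(Z_N)$. This function is bounded and integrable, and $\overline\xi=f-\varphi_j$. For $t>0$, we approximate $\{\xi_n\}$ by a martingale $\{v_n\}$ bounded by $t$. Let
$$
\chi_t(s):=\max(-t,\min(s,t)),\qquad e_n(t):=\|\xi_n-\chi_t(\xi_n)\|_1=\|(|\xi_n|-t)_+\|_1.
$$
Put $v_0:=\chi_t(\xi_0)$ and $v_n:=\chi_t(\xi_n+s)$, where $s$ is constant on each atom of $\G_{n-1}$ and is chosen so that $\E[v_n\,|\,\G_{n-1}]=v_{n-1}$. Such an $s$ exists by the intermediate value theorem. On each of these atoms $v_n-\chi_t(\xi_n)$ has constant sign, so
$$
\|v_n-\chi_t(\xi_n)\|_1=\big\|v_{n-1}-\E[\chi_t(\xi_n)\,|\,\G_{n-1}]\big\|_1\leq\|v_{n-1}-\xi_{n-1}\|_1+e_n(t).
$$
By induction, $\|v_n-\xi_n\|_1\leq2\sum_{i\leq n}e_i(t)$. Let $v$ be the final value of $\{v_n\}$ and let $u_t:=\overline v$. Then $u_t\in L^1$, $|u_t|\leq t$, and $u_t=f-\varphi_j$ for large $t$. By \eqref{L1},
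$$
\|T_j(f-\varphi_j-u_t)\|_1\lesssim e(t):=\sum_{n\geq0}2^{-n}e_n(t).
$$
The function $e$ is bounded and nonincreasing. By Theorem \ref{LP}(3),
\begin{equation}\label{integrale}
\int_0^\infty e(t)\,dt=\frac12\sum_{n\geq0}2^{-n}\|\xi_n\|_2^2\lesssim\sum_{n\geq0}2^{-n}\sum_{m=j}^{j+k_n}\alpha_m^2.
\end{equation}

Construct $w_t$ and $e'(t)$ in the same way from $g-\psi_j$, $T_j^*$, and the chain of $g$. The quantity $\langle T_ju_t,w_t\rangle$ tends to zero as $t\rightarrow0$, since $\|T_ju_t\|_1$ stays bounded. It equals $\langle T_j(f-\varphi_j),g-\psi_j\rangle$ for large $t$. Also
\begin{align*}
|\langle T_ju_{2t},w_{2t}\rangle-\langle T_ju_t,w_t\rangle|&\leq|\langle T_j(u_{2t}-u_t),w_{2t}\rangle|+|\langle u_t,T_j^*(w_{2t}-w_t)\rangle|\\
&\lesssim t\,(e(t)+e'(t)).
\end{align*}
Summing over $t=2^i$, $i\in\mathbb{Z}$, bounds the $j$th term of the lemma by a constant times the right side of \eqref{integrale}. It remains to sum over $j$ and apply \eqref{kn}.
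\end{proof}

The next lemma is a Carleson embedding. Its proof uses tents over open sets, as in \cite{CMS1985}, together with a stopping time along the chain.

\begin{lemma}
\label{Carleson}
For any chain, the martingale differences $\sigma_m$ of $\beta_1(Z_N)$ satisfy
$$
\sum_{m=1}^N\E\big[[W]_m(Z_{m-1})^2\sigma_m^2\big]\lesssim\|W\|_2^2.
$$
\end{lemma}

\begin{proof}
Fix $\lambda>0$. Let $\Omega:=\{W>\lambda\}$ and $\rho(x):=\dist(x,X\setminus\Omega)\in[0,\infty]$. Let $\tau$ be the first $m\in\{1,\ldots,N\}$ with $\rho(Z_{m-1})\geq8r_m$, and let $\tau=\infty$ if there is none. Then $\{\tau=m\}\in\F_{m-1}$, and $[W]_m(Z_{m-1})>\lambda$ implies $\tau\leq m$. After integration against $2\lambda\,d\lambda$, it is enough to show
\begin{equation}\label{tent}
\E\sum_{m\geq\tau}\sigma_m^2\lesssim\mu(\Omega).
\end{equation}

By \eqref{displacement} and the minimality of $\tau$, on $\{\tau=m\}$ the point $Z_N$ belongs to $E_m$, where
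$$
E_1:=\{\rho\geq6r_1\}\qquad\text{and}\qquad E_m:=\{6r_m\leq\rho\leq20r_m\}\quad\text{for }m\geq2.
$$
In particular, $\mathbb{P}(\tau<\infty)\leq\mu(\Omega)$. The sets $E_m^{r_m}$ lie in $\Omega$, and $E_m^{r_m}\subseteq\{5r_m\leq\rho\leq21r_m\}$ for $m\geq2$. So no point belongs to more than four of them.

By (ii) and \eqref{displacement},
$$
\Big|\beta_1(Z_N)-\sum_{j<m}b_j(Z_{m-1})\Big|\leq|\beta_m(Z_N)|+\sum_{j<m}\omega_{m-1-j}\leq|\beta_m(Z_N)|+1.
$$
The subtracted sum is $\F_{m-1}$-measurable, and conditional expectation minimizes mean square error. Orthogonality therefore gives
\begin{align*}
\E\Big[\one_{\{\tau=m\}}\sum_{i\geq m}\sigma_i^2\Big]&=\E\Big[\one_{\{\tau=m\}}\big|\beta_1(Z_N)-\E[\beta_1(Z_N)\,|\,\F_{m-1}]\big|^2\Big]\\
&\leq2\int_{E_m}\beta_m^2\,d\mu+2\mathbb{P}(\tau=m).
\end{align*}
Applying (iii) and summing over $m$ proves \eqref{tent}.
\end{proof}

We can now pair the Lipschitz approximations of $f$ with the martingale differences of $g$.

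\begin{lemma}
\label{LowHigh}
Let $U_m:=\sum_{j<m}T_j\varphi_j+S_m\varphi_m$, and let $\Delta_m$ be the martingale differences of $g$ for its own chain. Then
$$
\Big|\sum_{m=1}^N\langle U_m,\overline{\Delta_m}\rangle\Big|\lesssim1.
$$
\end{lemma}

\begin{proof}
We work with the chain of $g$. The function $c_m:=\varphi_m(Z_{m-1})$ is $\F_{m-1}$-measurable. Write $\sum_m\E[U_m(Z_N)\Delta_m]=\text{I}+\text{II}+\text{III}$, where
\begin{align*}
\text{I}&:=\sum_m\E[c_m\beta_1(Z_N)\Delta_m],\\
\text{II}&:=\sum_m\E\big[\big(S_m\varphi_m(Z_N)-c_m\beta_m(Z_N)\big)\Delta_m\big],\\
\text{III}&:=\sum_j\sum_{m>j}\E\big[\big(T_j\varphi_j(Z_N)-c_mb_j(Z_N)\big)\Delta_m\big].
\end{align*}

The first term equals $\sum_m\E[c_m\sigma_m\Delta_m]$, and $|c_m|\leq[W]_m(Z_{m-1})$. Hence $|\text{I}|\lesssim1$ by the Cauchy-Schwarz inequality and Lemma \ref{Carleson}.

For the second term, Theorem \ref{LP}(1) and \eqref{displacement} give
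\begin{equation}\label{cm}
|\varphi_m(Z_N)-c_m|\leq2[a_m]_m(Z_N).
\end{equation}
By Lemma \ref{Local}, the factor multiplying $\Delta_m$ is at most $(2a_m+2|\beta_m|[a_m]_m)(Z_N)$ in absolute value, and this has $L^2$ norm at most $4\alpha_m$. Thus $|\text{II}|\leq4\sum_m\alpha_m^2\lesssim1$.

For the third term, fix $j$ and divide the range $j<m\leq N$ into the blocks $p<m\leq q$, where
$$
p=j+k,\qquad q=\min(j+\max(1,2k),N),\qquad k\in\{0,1,2,4,8,\ldots\}.
$$
Fix a block and put $\gamma:=\varphi_j(Z_p)$. Its contribution is
$$
\E\big[T_j(\varphi_j-\gamma)(Z_N)\,Y\big]+\E[b_j(Z_N)Y'],
$$
where
$$
Y:=\sum_{p<m\leq q}\Delta_m\qquad\text{and}\qquad Y':=\sum_{p<m\leq q}(\gamma-c_m)\Delta_m.
$$
Both $Y$ and $Y'$ have conditional expectation zero given $\F_p$. We may therefore subtract from each of the other two factors its value with $Z_p$ in place of $Z_N$. The functions $K_j(Z_N,\cdot)$ and $K_j(Z_p,\cdot)$ are supported in $B(Z_p,2r_j)$, where $|\varphi_j-\gamma|\leq2a_j(Z_p)$. By (ii), the contribution of the block is at most
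$$
2\omega_k\E[a_j(Z_p)|Y|]+\omega_k\E|Y'|
$$
in absolute value. By Theorem \ref{LP}(1) and \eqref{cm},
$$
|\gamma-c_m|\leq\big(a_j+|\varphi_j-\varphi_m|+2a_m\big)(Z_N).
$$
So Davis's inequality and Theorem \ref{LP}(4) give
$$
\E|Y'|\lesssim\Big\|\max_{p<m\leq q}|\gamma-c_m|\Big\|_2\Big(\sum_{p<m\leq q}\|\Delta_m\|_2^2\Big)^{\frac12}\lesssim\sum_{m=j}^q\alpha_m^2.
$$
The same bound holds for $\E[a_j(Z_p)|Y|]$ by the Cauchy-Schwarz inequality. Summing first over $j$ and then over the blocks, and using that $\omega_k$ is nonincreasing, we obtain
$$
|\text{III}|\lesssim\sum_{k\in\{0,1,2,4,\ldots\}}(1+k)\omega_k\lesssim\sum_{k\geq0}\omega_k\leq1.
$$
\end{proof}

\subsection{Boundedness}

We assemble the lemmas by summing by parts twice.

\begin{proof}[Proof of Theorem \ref{Model}]
Write $h_m:=\varphi_m-\varphi_{m-1}$ and $h'_m:=\psi_m-\psi_{m-1}$. For each $j$,
$$
\langle T_jf,g\rangle=\langle T_j(f-\varphi_j),g-\psi_j\rangle+\langle T_j\varphi_j,g-\psi_j\rangle+\langle T_j(f-\varphi_j),\psi_j\rangle+\langle T_j\varphi_j,\psi_j\rangle.
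$$
Lemma \ref{HighHigh} controls the sum of the first terms. Telescoping the last terms gives
$$
\sum_{j=1}^N\langle T_j\varphi_j,\psi_j\rangle=\langle S_1\varphi_0,\psi_0\rangle+\sum_{m=1}^N\big(\langle S_m\varphi_m,h_m'\rangle+\langle S_mh_m,\psi_m\rangle-\langle S_mh_m,h_m'\rangle\big).
$$
By Lemma \ref{Local} and Theorem \ref{LP}, $|\langle S_1\varphi_0,\psi_0\rangle|+\sum_m|\langle S_mh_m,h_m'\rangle|\lesssim1$. What remains is
$$
\Lambda:=\sum_{j=1}^N\langle T_j\varphi_j,g-\psi_j\rangle+\sum_{m=1}^N\langle S_m\varphi_m,\psi_m-\psi_{m-1}\rangle,
$$
together with the same expression for the transposed family, with $f$ and $g$ interchanged. By symmetry, it suffices to bound $\Lambda$.

Let $M_m$ and $\Delta_m$ refer to $g$, and write $\psi_m=\overline{M_m}+\varepsilon_m$, so that $\|\varepsilon_m\|_2\leq\alpha_m$. Since $g-\overline{M_j}=\sum_{m>j}\overline{\Delta_m}$, we have
\begin{align*}
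\Lambda&=\sum_{m=1}^N\langle U_m,\overline{\Delta_m}\rangle-\sum_{m=1}^N\langle T_m\varphi_m,\varepsilon_m\rangle+\sum_{m=1}^N\langle S_m\varphi_m,\varepsilon_m-\varepsilon_{m-1}\rangle\\
&=\sum_{m=1}^N\langle U_m,\overline{\Delta_m}\rangle-\langle S_1\varphi_1,\varepsilon_0\rangle-\sum_{m=2}^N\langle S_mh_m,\varepsilon_{m-1}\rangle.
\end{align*}
Lemma \ref{LowHigh} bounds the first sum, and Lemma \ref{Local} bounds the rest. Hence $|\langle S_1f,g\rangle|\lesssim1$.
\end{proof}

We now return to a general space $(X,d,\mu)$. The \emph{Schur norm} of a kernel is the supremum of its absolute integrals in either variable. It bounds the norm of the operator on every $L^p(\mu)$.

\begin{proof}[Proof of Theorem \ref{Main}]
On $E$ we have $T_{r,R}1=T_{r,R}\one_{E^R}$, and likewise for $T^*_{r,R}$. This proves the lower bound.

For the upper bound, fix $r<R$. The hypotheses are unchanged when $d$ is multiplied by a constant, so assume $R=1/4$. Choose $N\geq1$ with $r_N/4\leq r<r_N/2$. Let $\chi$ equal $1$ on $[0,\frac14]$, vanish on $[\frac12,\infty)$, and be affine in between. The function $\theta(t):=\chi(t)-\chi(2t)$ takes values in $[0,1]$, is $8$-Lipschitz, and vanishes outside $(\frac18,\frac12)$. Set
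$$
K_j(x,y):=K(x,y)\theta(d(x,y)/r_j).
$$
Condition (i) holds with $2H$ by \eqref{size}. If $k\geq4$ and $d(x,x')\leq r_{j+k}$, then \eqref{size} and \eqref{smooth} give
$$
\int|K_j(x,y)-K_j(x',y)|\,d\mu(y)\leq2\omega(2^{3-k})+32H2^{-k}=:\omega_k.
$$
For $k<4$ take $\omega_k:=4H+\omega_4$. Then (ii) holds and $\sum_k\omega_k\lesssim H$.

The kernel of $S_m-T_{r_N/4,\,r_m/2}$ is dominated by $|K|$ on two dyadic annuli and vanishes elsewhere, so its Schur norm is at most $2H$. Hence \eqref{testing} gives (iii) with constant $A+2H$. The same reasoning applies to the transposes. By Theorem \ref{Model}, $\|S_1\|_{L^2(\mu)\rightarrow L^2(\mu)}\lesssim A+H$. Finally, $S_1-T_{r,R}$ has Schur norm at most $3H$.
\end{proof}

\subsection{Compactness}

The same decomposition gives the compactness criterion.

\begin{proof}[Proof of Theorem \ref{Compact}]
By the Cauchy criterion, the truncations converge in norm if and only if
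\begin{equation}\label{Cauchy}
\lim_{\delta\rightarrow0}\sup\big\{\|T_{r,R}\|_{L^2(\mu)\rightarrow L^2(\mu)}:R\leq\delta\text{ or }r\geq1/\delta\big\}=0.
\end{equation}
As in the lower bound of Theorem \ref{Main}, this implies $A(\delta)\rightarrow0$.

Conversely, suppose $A(\delta)\rightarrow0$ and let $\eta>0$. The preceding proof for $T_{r,R}$ involves only annuli with radii between fixed multiples of $r$ and of $R$. If $\delta$ is small, and $R\leq\delta$ or $r\geq1/\delta$, then the integrals \eqref{size} over all these annuli are at most $\eta$. Thus (i) holds with $2\eta$, condition (ii) holds with $\min(\omega_k,4\eta)$, and (iii) holds with $A(2\delta)+2\eta$. Theorem \ref{Model} gives
$$
\|T_{r,R}\|_{L^2(\mu)\rightarrow L^2(\mu)}\lesssim A(2\delta)+\eta+\sum_{k\geq0}\min(\omega_k,4\eta).
$$
The series tends to zero with $\eta$ by dominated convergence, so \eqref{Cauchy} holds.

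The error $S_1-T_{r,R}$ comes from annuli of radius comparable to $r$ or to $R$, so its Schur norm tends to zero as $r\rightarrow0$ and $R\rightarrow\infty$. It remains to show that each $T_j$ is compact. Given $\eta>0$, choose a compact set $F\subseteq X$ such that $\int|K_j(x,y)|\,d\mu(y)\leq\eta$ for $x\notin F$. Choose $k$ with $\omega_k\leq\eta$, and partition $F$ into finitely many Borel sets of diameter at most $r_{j+k}$. Let $Q$ be the finite rank operator that averages over those sets of positive measure and gives zero elsewhere. Then $T_j-QT_j$ has norm at most $\eta$ on $L^\infty(\mu)$ and at most $4H$ on $L^1(\mu)$. By interpolation, its norm on $L^2(\mu)$ is at most $2(\eta H)^{1/2}$.
\end{proof}

\subsection{Testing on balls}

In both cases of Corollary \ref{BallCor}, a covering argument turns \eqref{balls} into \eqref{testing}.

\begin{proof}[Proof of Corollary \ref{BallCor}]
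Fix $E$ and $r<R$. By symmetry we consider only $T_{r,R}1$. Implied constants may depend on the parameters named in the statement.

(a) Cover $E$ by the balls $B_l$ of radius $R/2$ centered at a maximal $R/2$-separated subset of $E$. By \eqref{size}, $|T_{r,R}1-T_{r,\infty}\one_{2B_l}|\leq3H$ on $B_l$. The balls $2B_l$ lie in $E^R$ and have bounded overlap. Applying \eqref{balls} to them and summing gives $A\lesssim A_0+H$.

(b) For $x\in E$, let $t(x)$ be the largest number $t=10^{-i}R$, $i\geq1$, such that
$$
t\leq r\qquad\text{or}\qquad\mu(B(x,10t))\leq2\cdot10^s\mu(B(x,t)).
$$
Then $\mu(B(x,10^{-i}R))\leq2^{-i}(10^{-i}R)^s$ whenever $i\geq0$ and $10^{-i}R>t(x)$. Summing over annuli with ratio $10$ gives
\begin{equation}\label{nondoubling}
\int_{t(x)<d(y,z)\leq R}|K(y,z)|\,d\mu(z)\lesssim H\qquad\text{for }y\in B(x,2t(x)).
\end{equation}
In particular, $|T_{r,R}1(x)|\lesssim H$ if $t(x)\leq r$.

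On the rest of $E$, the function $t$ takes finitely many values. Selecting maximal disjoint families in order of decreasing radius, we obtain disjoint balls $B_l=B(x_l,t(x_l))$ such that the balls $2B_l$ cover this part of $E$. There are countably many of them by separability. By \eqref{nondoubling} and the growth condition, $|T_{r,R}1-T_{r,\infty}\one_{4B_l}|\lesssim H$ on $2B_l$. Therefore
$$
\int_{2B_l}|T_{r,R}1|^2\,d\mu\lesssim(A_0+H)^2\mu(4B_l)\lesssim(A_0+H)^2\mu(B_l).
$$
The $B_l$ are disjoint subsets of $E^R$, so again $A\lesssim A_0+H$. In both cases Theorem \ref{Main} completes the proof.
\end{proof}

\subsection{Examples}

The first example is a tree in which almost all the mass of any ball sits at a single point.

\begin{proof}[Proof of Theorem \ref{Examples}(a)]
Fix $n\geq2$ and put $M:=n^4$. Let $X$ be a tree with the graph metric and with levels $\ell(x)\in\{0,1,2,\ldots\}$. Each vertex has one parent at the next level, each vertex of positive level has $M$ children, and any two vertices have a common ancestor. Set $\mu(x):=1$ on the leaves and $\mu(x):=M^{\ell(x)-1/2}$ elsewhere.

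For $m\geq\ell(x)$, let $Q_m(x)$ consist of the ancestor of $x$ at level $m$ and all its descendants. Its measure is $s_m=M^m(1+mM^{-1/2})$. Let $p_m(x,y):=1/s_m$ if $m\geq\ell(x)$ and $y\in Q_m(x)$, and $p_m(x,y):=0$ otherwise. We use the symmetric kernel
$$
K(x,y):=\sum_{m=1}^n\frac{p_m(x,y)}{m},\qquad x\neq y.
$$

The density $p_m(x,\cdot)$ is supported in $B(x,2m)$. A leaf at distance less than $m$ from $x$ can occur only if $\ell(x)<m$, and it then lies in $Q_{m-1}(x)$. So this density gives mass at most $2mM^{-1/2}$ to the points at distance less than $m$. Hence \eqref{size} holds with an absolute constant. The densities $p_m(x,\cdot)$ and $p_m(x',\cdot)$ differ for at most $d(x,x')$ values of $m$. On the annulus in \eqref{smooth}, both vanish unless $m>r/4$. Hence \eqref{smooth} holds with $\omega(t)=8t$.

Condition \eqref{balls} is trivial for a ball with one point. Any other ball is $B=B(x,\rho)$ with an integer $\rho\geq1$. Let $v$ be the ancestor of $x$ at level $l:=\ell(x)+\rho$. Every other point of $B$ lies at most $i$ generations below the ancestor of $x$ at level $l-i$, for some $1\leq i\leq\rho$. Thus
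$$
\mu(B\setminus\{v\})\leq\sum_{i\geq1}(i+1)M^{l-i}\lesssim M^{-\frac12}\mu(v).
$$
We have $T_{r,\infty}\one_B\leq n$ everywhere, and $T_{r,\infty}\one_B(v)\leq\sum_{m\geq l}\mu(B)/s_m\lesssim1$. Since $n^2M^{-1/2}=1$, we get $A_0\lesssim1$.

On the other hand, let $Q=Q_n(x)$ for a leaf $x$. The leaves carry at least half of $\mu(Q)$, and on them
$$
T_{1/2,\,2n}\one_Q=\sum_{m=1}^n\frac{1-s_m^{-1}}{m}\geq\frac12\log n.
$$
So the $L^2(\mu)$ norm of this truncation is at least a constant times $\log n$.
\end{proof}

In the second example, the kernel always points toward much heavier points. Its pieces then have small norm on $L^2$, although they act on the function $1$ at full strength.

\begin{proof}[Proof of Theorem \ref{Examples}(b)]
Fix a large integer $k$. Let $n:=2^{2k+3}$, $o:=-2^{k+2}$, and $Y:=\{o,0,1,\ldots,n\}\subseteq\mathbb{Z}$. Let $\nu$ be the probability measure on $Y$ with $\nu(i)=G^i\nu(o)$ for $0\leq i\leq n$, where $G$ will be large in terms of $k$. For $1\leq j\leq2k$ and $0\leq i\leq n$, define
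$$
V_ju(i):=\Big(1-\frac{i}{2^{2k+2}}\Big)_+2^{-j}\sum_{2^j<t\leq2^{j+1}}u(i+t).
$$
Only values of $u$ at points below $n$ occur with a nonzero coefficient. Set $V_ju(o):=V_ju(0)$ for $j>k$ and $V_ju(o):=0$ for $j\leq k$. Then
$$
V:=\sum_{j>k}V_j-\sum_{j\leq k}V_j\qquad\text{satisfies}\qquad V1=k\one_{\{o\}}.
$$

The measure representing $u\mapsto V_ju(x)$ has mass at most one and lives at distances between $2^j$ and $2^{j+2}$ from $x$. Its total variation distance from the corresponding measure at $x'$ is $\lesssim2^{-j}|x-x'|$. Hence the kernel of $V$ with respect to $\nu$ satisfies \eqref{size} and \eqref{smooth}, with absolute constants and $\omega(t)=Ct$. If this kernel is nonzero at $(x,y)$, then $\nu(x)\leq\nu(y)/G$. So its absolute integrals in $x$ tend to zero uniformly as $G\rightarrow\infty$.

Let $c:=V^*1$. Then $c(n)=0$ and $\|c\|_\infty\rightarrow0$ as $G\rightarrow\infty$. Define
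$$
Su:=Vu-\frac{\langle c,u\rangle}{\nu(n)}\one_{\{n\}}.
$$
The kernel $K_S$ of $S$ vanishes on the diagonal, and the correction has Schur norm tending to zero. The metric space $Y$ is finite and does not depend on $G$. So for large $G$, the kernel $K_S$ is a Calder\'on-Zygmund kernel with an absolute constant. By Schur's test, we can also arrange that $|K_S|$ defines an operator of norm at most one on $L^2(\nu)$. Moreover,
$$
\int Su\,d\nu=0\quad\text{for all }u,\qquad S1=k\one_{\{o\}}-\frac{k\nu(o)}{\nu(n)}\one_{\{n\}}.
$$

Choose an integer $L$ with $1\leq Lk^2\nu(o)\leq2$, and let $X:=Y^L$ with $\mu:=\nu^L$. Put $\epsilon:=1/(4\,\diam Y)$. If $l$ is the first index with $x_l\neq y_l$, define
$$
d(x,y):=\epsilon^l|x_l-y_l|,\qquad K(x,y):=\frac{K_S(x_l,y_l)}{\nu(x_1)\cdots\nu(x_{l-1})}.
$$
Then $d$ is a metric, and each dyadic annulus involves at most one value of $l$. It follows that $K$ satisfies \eqref{size} and \eqref{smooth} with the same constants as $K_S$.

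Let $f_l$ be the average of $f$ over the coordinates after the $l$th. The operator with kernel $K$ is $Tf=\sum_{l=1}^LS^{(l)}f_l$, where $S^{(l)}$ denotes $S$ acting in the $l$th coordinate. The summands are martingale differences, and
$$
S^{(l)}f_l=S^{(l)}(f_l-f_{l-1})+f_{l-1}\cdot S1(x_l).
$$
Therefore
$$
\sum_{l=1}^L\|S^{(l)}f_l\|_2^2\lesssim\big(1+L\|S1\|_{L^2(\nu)}^2\big)\|f\|_2^2\lesssim\|f\|_2^2.
$$
Every truncation consists of consecutive summands and at most two partial summands, and each partial summand has norm at most one. So the truncations are bounded on $L^2(\mu)$ by an absolute constant.

Finally, $T$ is itself a truncation, and $T1(x)=\sum_lS1(x_l)\geq k/2$ whenever some coordinate of $x$ equals $o$. This set has measure $1-(1-\nu(o))^L\gtrsim k^{-2}$. Hence $\|T1\|_p\gtrsim k^{1-2/p}$, while $\|1\|_p=1$. Letting $k\rightarrow\infty$ completes the proof.
\end{proof}

\end{document}
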